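\documentclass[a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath, amsthm, amssymb, fullpage, enumerate}
\usepackage[colorlinks]{hyperref}

\newcommand{\A}{\mathcal{A}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathcal{P}}
\newcommand{\aut}{\operatorname{Aut}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\sym}{\operatorname{Sym}}
\newcommand{\gen}[1]{\langle #1 \rangle}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}

\title{Topological generation of automorphism groups of ultrahomogeneous graphs
by prescribed conjugacy classes}
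\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Gamma$ be the random graph or a universal $K_n$-free graph. We prove that
any two non-identity automorphisms of $\Gamma$, not both involutions, have
conjugates that generate a dense subgroup of $\aut(\Gamma)$. More generally, let
$A$ and $B$ be non-trivial countable subgroups, not both of order $2$. Then $A$
and a conjugate of $B$ that is generic subject to there being no finite orbit
generate a dense copy of $A*B$. For disjoint unions of complete graphs, we
determine exactly when a given automorphism and a generic automorphism with a
given finite set of orbit representatives generate a dense subgroup. This answers
a question of Jonu\v sas and Mitchell. The result on free products extends to
finite binary languages with free amalgamation, but it fails for the random
$3$-uniform hypergraph.
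\end{abstract}

\maketitle

\section{Introduction}

A \emph{partial isomorphism} of a graph is an isomorphism between two of its
finite induced subgraphs, and a countable graph is \emph{ultrahomogeneous} if all
its partial isomorphisms are restrictions of automorphisms. We write $K_n$ for the
complete graph on $n\leq\omega$ vertices, and $mK_n$ for the disjoint union of $m$
copies of $K_n$. The \emph{random graph} $R$ is the countable graph in which, for
all finite sets $U\subseteq W$, some vertex outside $W$ has $U$ as its set of
neighbours in $W$. For $n\geq3$, the \emph{universal $K_n$-free graph} $H(n)$ of
Henson \cite{henson} is the countable $K_n$-free graph with the same property for
all $K_{n-1}$-free sets $U$.

\begin{thm}[\cite{lachlan}]
Up to isomorphism and complementation, the countably infinite ultrahomogeneous
graphs are $R$, the graphs $H(n)$ with $3\leq n<\omega$, the graphs $\omega K_n$
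with $1\leq n\leq\omega$, and the graphs $nK_\omega$ with $2\leq n<\omega$.
\end{thm}

Let $\Gamma$ be one of these graphs. The sets $[p]$ of automorphisms extending a
partial isomorphism $p$ are a basis for a Polish group topology on $\aut(\Gamma)$.
If $\Gamma$ is $\omega K_n$ or $nK_\omega$, then $L_1,L_2,\ldots$ are its
components, and $\overline f$ is the permutation of their indices induced by
$f\in\aut(\Gamma)$. Following \cite{jm}, for $f\in\aut(\Gamma)$ and a finite set
$\Sigma$ of vertices we put
\begin{align*}
D_f&=\{g\in\aut(\Gamma):\gen{f,g}\text{ is dense in }\aut(\Gamma)\},\\
\I&=\{g\in\aut(\Gamma):\text{every orbit of $g$ is infinite}\},\\
\I_\Sigma&=\{g\in\I:\text{every orbit of $g$ meets $\Sigma$ exactly once}\},
\end{align*}
and, when $\Gamma=nK_\omega$,
\begin{align*}
\A_f&=\{g\in\aut(\Gamma):\gen{\overline f,\overline g}=S_n\},\\
\A_{f,\Sigma}&=\{g\in\A_f:\text{every orbit of $g$ meets $\Sigma$ exactly once}\}.
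\end{align*}

The main theorem of Jonu\v sas and Mitchell \cite{jm} gives three sufficient
conditions for $D_f$ to be large. For $H(n)$, it is comeagre in $\I$ if $f$ has
infinite support. For $\omega K_n$ with $n$ finite, it is comeagre in $\I_\Sigma$
if $\overline f$ has infinite support. For $nK_\omega$, it is comeagre in
$\A_{f,\Sigma}$ if $f$ preserves no \emph{balanced} set, that is, no non-empty
finite set with equally many vertices in each component. In
\cite[Section 5]{jm} they ask for which other $f$ and $\Sigma$ the last conclusion
holds.

In this paper we show that, for $R$ and $H(n)$, the conjugacy class of the second
generator can be prescribed arbitrarily, apart from trivial exceptions. For the
other two families we give necessary and sufficient conditions. For subgroups $A$
and $B$ of $\aut(\Gamma)$, let
\[
\X(A,B)=\{h\in\aut(\Gamma):\gen{A,hBh^{-1}}\text{ has no finite orbits}\}.
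\]
For $\Gamma=nK_\omega$, an \emph{obstruction} for $(f,\Sigma)$ consists of an
$f$-invariant balanced set $\Lambda$ and a permutation $\sigma$ with
$\gen{\overline f,\sigma}=S_n$ such that, for every orbit $c$ of $\sigma$, the set
$L_c=\bigcup_{j\in c}L_j$ satisfies
\[
1\leq|\Sigma\cap\Lambda\cap L_c|\leq|\Lambda|/n
\qquad\text{and}\qquad(\Sigma\setminus\Lambda)\cap L_c\neq\varnothing.
\]
Our main theorem is as follows.

\begin{thm}\label{thm-main}\mbox{}
\begin{enumerate}[\rm(i)]
\item Let $\Gamma$ be $R$ or $H(n)$, and let $A$ and $B$ be non-trivial countable
subgroups of $\aut(\Gamma)$, not both of order $2$. Then $\X(A,B)$ is closed and
non-empty. For all $h$ in a comeagre subset of $\X(A,B)$, the group
$\gen{A,hBh^{-1}}$ is dense in $\aut(\Gamma)$ and is the free product of $A$ and
$hBh^{-1}$.
\item Let $\Gamma=\omega K_n$ with $n$ finite, and suppose that
$\I_\Sigma\neq\varnothing$. Then $D_f\cap\I_\Sigma$ is comeagre in $\I_\Sigma$ if
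and only if $\overline f$ has infinite support.
\item Let $\Gamma=nK_\omega$, and suppose that $\A_{f,\Sigma}\neq\varnothing$.
Then $D_f\cap\A_{f,\Sigma}$ is comeagre in $\A_{f,\Sigma}$ if and only if $f$ has
infinite support and there is no obstruction for $(f,\Sigma)$.
\end{enumerate}
\end{thm}

Part (i) is best possible: a dense subgroup is transitive, so no $h$ outside
$\X(A,B)$ can work, and two involutions generate a dihedral group. Part (ii) shows
that the condition in \cite{jm} is also necessary, and part (iii) answers the
question above.

\begin{cor}\label{cor-main}
Let $\Gamma$ be $R$ or $H(n)$, and let $f,g\in\aut(\Gamma)$.
\begin{enumerate}[\rm(i)]
\item Some conjugate of $g$ lies in $D_f$ if and only if $f\neq1$, $g\neq1$, and
$f$ and $g$ are not both involutions.
\item Every free product of two non-trivial countable groups, other than
$\Z_2*\Z_2$, is isomorphic to a dense subgroup of $\aut(\Gamma)$. In particular,
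this is true of $\mathrm{PSL}_2(\Z)\cong\Z_2*\Z_3$.
\item If $f\neq1$, then $D_f\cap\I$ is comeagre in $\I$, and $D_f\cap\I_\Sigma$ is
comeagre in $\I_\Sigma$ for every finite $\Sigma$.
\end{enumerate}
\end{cor}

We also find the closure of $D_f$ for all the graphs in the classification,
including $\omega K_\omega$, which is not considered in \cite{jm}. Let $\Omega$ be
the set of components if $\Gamma=\omega K_n$, and the set of vertices otherwise.
Let $\E_f$ consist of those $g$ such that $\gen{f,g}$ has no finite orbit on
$\Omega$ and, if $\Gamma=nK_\omega$, such that $g\in\A_f$.

\begin{thm}\label{thm-closure}
If $f\in\aut(\Gamma)$ moves infinitely many points of $\Omega$, then $\E_f$ is the
closure of $D_f$, and $D_f$ is comeagre in $\E_f$.
\end{thm}

A dense $2$-generated subgroup of $\aut(R)$ was first found by Macpherson
\cite{macpherson}, and general criteria for topological $2$-generation are given
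in \cite{kaplan,kwiatkowska}. Darji and Mitchell \cite{darji2008,darji2011}
treated the problem with one prescribed generator for the symmetric group and for
$R$; these papers are the precursors of \cite{jm}. The analogue of
Corollary~\ref{cor-main}(ii) for the symmetric group is due to Gunhouse
\cite{gunhouse} and Hickin \cite{hickin}.

The closest result to Theorem~\ref{thm-main}(i) is that of Fima, Moon and Stalder
\cite{fms}, who embed $A*B$ densely in $\aut(R)$ when one factor is infinite; see
\cite{flmm} for Urysohn spaces. Like them, we conjugate one factor by a generic
automorphism, a method that goes back to Dixon \cite{dixon}. Their argument starts
from specially constructed actions of the factors, whereas here the actions are
arbitrary and both factors may be finite. They also show that the generic pair in
$\aut(R)$ without finite orbits generates a dense subgroup;
Theorem~\ref{thm-closure} allows one member of the pair to be prescribed.

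Section~\ref{sec-prelim} contains some general reductions. The three parts of
Theorem~\ref{thm-main} are proved in Sections~\ref{sec-free}, \ref{sec-omega}
and~\ref{sec-finite}. In Section~\ref{sec-other} we consider how far part (i)
extends beyond graphs. For $\omega K_n$ and $nK_\omega$ we do not obtain a full
analogue of part (i): there we treat only conjugacy classes whose elements have
finitely many finite orbits on $\Omega$.

\section{Preliminaries}\label{sec-prelim}

Maps are written on the right, and $G$ denotes $\aut(\Gamma)$. We write $x\sim y$
if $x$ and $y$ are adjacent, and $N(x)$ for the set of neighbours of $x$.

The set $D_f$ is the intersection of the countably many open sets
$\{g:\gen{f,g}\cap[p]\neq\varnothing\}$. Hence $D_f\cap Z$ is comeagre in a
subspace $Z$ as soon as it is dense in $Z$. The sets $\I$, $\I_\Sigma$ and
$\A_{f,\Sigma}$ are $G_\delta$ in $G$, and so they are Baire spaces; see
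\cite[Section 2]{jm}. The set $\E_f$ is closed, because preserving a given finite
subset of $\Omega$ is an open condition and, for $nK_\omega$, the map
$g\mapsto\overline g$ is locally constant. Clearly $D_f\subseteq\E_f$.

Call $g\in G$ \emph{tame} if it has only finitely many finite orbits on $\Omega$.
Call $f\in G$ \emph{flexible} if, for every tame $g\in\E_f$ and every finite set
$F$ of vertices, there is $h\in G$ fixing $F$ pointwise with $hgh^{-1}\in D_f$.

\begin{lem}\label{lem-flexible}
Let $f$ be flexible. Then $D_f$ is dense and comeagre in $\E_f$. If $Z$ is one of
$\I$, $\I_\Sigma$ and $\A_{f,\Sigma}$, and $Z$ consists of tame elements of
$\E_f$, then $D_f\cap Z$ is comeagre in $Z$.
\end{lem}

\begin{proof}
If $F$ is large enough and $h$ fixes $F$ pointwise, then $hgh^{-1}$ agrees with
$g$ on any given finite set, and it lies in $Z$ if $g$ does. This proves the second
statement. For the first, it remains to show that the tame elements are dense in
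$\E_f$.

Let $q$ be a finite restriction of $g\in\E_f$; for $nK_\omega$, assume that
$\dom(q)$ meets every component. Extend $q$ to $g'\in G$ by going back and forth,
always choosing a new vertex as image or preimage. For $\omega K_n$, do this with
the components first, and then choose bijections between them. The finite orbits
of $g'$ on $\Omega$ are just the cycles that $q$ induces on $\Omega$. So $g'$ is
tame, and any finite orbit of $\gen{f,g'}$ on $\Omega$ would also be invariant
under $g$. Thus $g'\in\E_f$.
\end{proof}

The next lemma is used for both kinds of disconnected graph. Let $G_0=G$ if
$\Gamma=\omega K_n$, and let $G_0=\{h\in G:\overline h=1\}$ if $\Gamma=nK_\omega$.
Two sets of vertices are \emph{separated} if their images in $\Omega$ are
disjoint. We need Neumann's lemma \cite{neumann}: if a permutation group has no
finite orbits, and $Z$ and $K$ are finite sets, then $Z\gamma\cap K=\varnothing$
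for some $\gamma$ in the group.

\begin{lem}\label{lem-disconnected}
Let $\Gamma$ be $\omega K_n$ or $nK_\omega$, let $f\in G$, and let $\P$ be a set of
partial isomorphisms closed under conjugation by $G_0$. Suppose that for every
$p\in\P$ and every finite set $F'$ there is $\phi\in G_0$ such that
$\phi f\phi^{-1}\in[p]$ and $(\dom(p)\cup\ran(p))\phi$ is separated from $F'$. Then
for every tame $g\in\E_f$ and every finite set $F$ there is $h\in G_0$, fixing $F$
pointwise, such that $\gen{f,hgh^{-1}}$ meets $[p]$ for all $p\in\P$.
\end{lem}

\begin{proof}
Let $K$ be the union of the finite orbits of $g$ on $\Omega$. Enlarge $F$ so that
its pointwise stabiliser $V$ lies in $G_0$ and fixes every point of $K$. If
$h\in V$, then $hgh^{-1}$ has the same finite orbits on $\Omega$ as $g$ and acts on
them in the same way, so it is again a tame element of $\E_f$. By the Baire
category theorem, it suffices to show for each $p\in\P$ that the open set
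$\{h\in V:\gen{f,hgh^{-1}}\cap[p]\neq\varnothing\}$ is dense in $V$. Since $g$ may
be replaced by its conjugates under $V$, we need only find an element of this set
that fixes a given finite set $F'\supseteq F$ pointwise.

Let $Z=\dom(p)\cup\ran(p)$. The group $\gen{f,g}\cap G_0$ has finite index in
$\gen{f,g}$, so it has no finite orbits on $\Omega$. By Neumann's lemma it contains
$\gamma$ such that the image of $Z\gamma$ in $\Omega$ misses $K$. Write $\gamma$ as
a word in $f$ and $g$. After enlarging $F'$, the same word in $f$ and $hgh^{-1}$
agrees with $\gamma$ on $Z$ whenever $h$ fixes $F'$ pointwise. Replacing $p$ by
$\gamma^{-1}p\gamma$, we may therefore assume that the image of $Z$ misses $K$, and
also that $Z\subseteq F'$.

Choose $m$ such that $g^m\in G_0$ and $Zg^m$ is separated from $F'$, and let $\phi$
be as in the hypothesis. The map that fixes $F'$ pointwise and sends $x\phi$ to
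$xg^m$, for $x\in Z$, is a partial isomorphism. Extend it to $h\in V$, and let
$g_1=hgh^{-1}$. Then $g_1^m$ agrees with $\phi$ on $Z$, and so
$g_1^mfg_1^{-m}\in[p]$.
\end{proof}

\section{The random graph and the $K_n$-free graphs}\label{sec-free}

In this section $\Gamma$ is $R$ or $H(n)$, and we prove
Theorem~\ref{thm-main}(i). Interchanging $A$ and $B$, and replacing $h$ by
$h^{-1}$, we may assume that $|B|\geq3$. We abbreviate $\X(A,B)$ to $\X$.

To realise a partial isomorphism $p$ by a word, we move its domain and its range
along two long paths of new vertices, and then join the ends of the paths. The
difficulty is that we cannot control whether a new vertex is adjacent to its own
images under $A$ or $B$, and every such edge must be matched by the conjugator
$h$. The letters along the paths are chosen so that these edges do not propagate.
Lemma~\ref{lem-predict} tells us in advance which edges will appear at the join.

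Call a finite set of vertices \emph{small} if $\Gamma=R$, or if $\Gamma=H(n)$ and
the set is $K_{n-1}$-free. Singletons are small, as is any set isomorphic to a
finite subset of some $N(x)$. A union of finitely many small sets with no edges
between them is small. The first lemma is a version of a known fact; compare
\cite{mt} and \cite[Section 3]{jm}.

\begin{lem}\label{lem-move}
Let $U\subseteq W$ be finite sets with $U$ small, and let $\Theta$ be a finite
subset of $G\setminus\{1\}$. Then some $u\notin W$ with $N(u)\cap W=U$ is moved by
every element of $\Theta$.
\end{lem}

\begin{proof}
Let $\theta\in\Theta$. If $x\theta\neq x$, then $\theta$ moves every vertex that is
adjacent to $x$ but not to $x\theta$. So $\theta$ has infinite support, and we may
take $x\notin W$. Choose $y$ outside $W\cup W\theta^{-1}\cup\{x,x\theta\}$ whose
only neighbour in this set is $x$. Then $y$ and $y\theta$ are distinct vertices
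outside $W$, and $U\cup\{y\}$ is small. Replace $U$ by $U\cup\{y\}$ and $W$ by
$W\cup\{y,y\theta\}$. Now every $u\notin W$ with $N(u)\cap W=U$ is moved by
$\theta$. Repeat this for each element of $\Theta$.
\end{proof}

\begin{lem}\label{lem-predict}
Let $\theta\in G\setminus\{1\}$ and let $Y$ be finite. There are $\tau\in\{0,1\}$,
a finite set $C\supseteq Y$, and a small set $P\subseteq C\setminus Y$ with the
following property. If $W\supseteq C$ is finite and $U\subseteq W$ is small with
$U\cap C=P$, then there is $v\notin W$ such that $N(v)\cap W=U$, $v\theta\neq v$,
and $v\sim v\theta$ if and only if $\tau=1$.
\end{lem}

\begin{proof}
Suppose that $(\tau,C,P)=(0,Y,\varnothing)$ does not have the property. Then there
are a finite $C\supseteq Y$ and a small $P\subseteq C\setminus Y$ such that every
$v\notin C$ with $N(v)\cap C=P$ and $v\theta\neq v$ satisfies $v\sim v\theta$. By
Lemma~\ref{lem-move}, the triple $(1,C,P)$ has the property.
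\end{proof}

A \emph{letter} is a non-identity element of one of the two factors of $A*B$. A
word is \emph{reduced} if its letters come alternately from the two factors. For
$w\in A*B$ and $h\in G$, let $w(h)\in G$ be obtained by replacing each letter
$b\in B$ by $hbh^{-1}$.

We regard a partial isomorphism $q$ as a map from one copy of $\Gamma$, called
\emph{side $A$}, to another, called \emph{side $B$}. The pairs $e=(e^A,e^B)\in q$
are called \emph{links}, and $e^X$ is the \emph{end} of $e$ on side $X$. If
$s\in X$ is a letter, then $es$ denotes the link whose end on side $X$ is $e^Xs$;
if there is no such link, then $es$ is undefined. Words act letter by letter. If
$ew=e'$, then $w(h)$ maps $e^A$ to $(e')^A$ for all $h\in[q]$. A set of links is
\emph{stable} if $es$ is defined and belongs to the set for all $e$ in the set and
all letters $s$. We say that $q$ is \emph{admissible} if it has no non-empty stable
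subset.

\begin{lem}\label{lem-admissible}
The set $\X$ is closed and non-empty, and $[q]\cap\X\neq\varnothing$ if and only if
$q$ is admissible.
\end{lem}

\begin{proof}
For $h\in[q]$, the stable subsets of $q$ correspond to the subsets of $\dom(q)$
that are invariant under $\gen{A,hBh^{-1}}$. So $h\in\X$ if and only if all finite
restrictions of $h$ are admissible, and in particular $\X$ is closed.

Let $q$ be admissible, let $z\notin\dom(q)$, and let $b\in B$ be a letter. By
Lemma~\ref{lem-move} there is $u\notin\ran(q)\cup\ran(q)b^{-1}$ with $ub\neq u$ and
$N(u)\cap\ran(q)=(N(z)\cap\dom(q))q$. Then $q\cup\{(z,u)\}$ is a partial
isomorphism, and it is admissible since $b$ is undefined on the new link. Using a
letter of $A$, we can extend the range in the same way. Going back and forth gives
an element of $[q]\cap\X$. Finally, the empty map is admissible.
\end{proof}

\begin{lem}\label{lem-exit}
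If $q$ is admissible and $e\in q$, then there is a reduced word $w_e$, starting
with a letter of $B$, such that $ew_e$ is undefined.
\end{lem}

\begin{proof}
Suppose not. Take $h\in[q]\cap\X$ and letters $a\in A$ and $b\in B$. Then
$e^Aw(h)\in\dom(q)$ for all reduced words $w$ starting in $B$. In particular,
$(ba)^m(h)$ fixes $e^A$ for some $m>0$. For any $w\in A*B$, the reduced form of
$(ba)^{mj}w$ starts with $b$ when $j$ is large, and so $e^Aw(h)\in\dom(q)$. Thus
$e^A$ has a finite orbit, a contradiction.
\end{proof}

Fix a letter $a\in A$, and a sequence $(b_\mu)_{\mu\in\Z}$ of letters of $B$, of
period $3$, such that
\begin{equation}\label{eq-b}
b_\mu b_\nu\neq1\quad\text{whenever }\mu\not\equiv\nu\pmod 3.
\end{equation}
If some $b\in B$ has $b^2\neq1$, take the constant sequence. Otherwise $|B|\geq4$,
and we repeat three distinct involutions.

\subsection*{Attaching paths}

The following construction is used three times below. It is modelled on the
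extension of a partial action by attaching trees, as in \cite{flms}. Its input is:
\begin{itemize}
\item an admissible partial isomorphism $q_1=q$;
\item distinct vertices $z_{1,i}\notin\dom(q)$, indexed by a finite linearly
ordered set $I$;
\item a finite set $Y$ containing $\dom(q)$, $\ran(q)$ and all the $z_{1,i}$;
\item a finite set $S$ of letters, closed under inverses, containing $a$, all the
$b_\mu$, and the letters of $w_e$ for every $e\in q$.
\end{itemize}
Note that $|S\cap B|\geq2$. For $X\in\{A,B\}$, let $X^{(r)}$ be the set of products
of at most $r$ elements of $S\cap X$, including $1$. Put $X_t=B$ for odd $t$, and
$X_t=A$ for even $t$.

At the start of stage $t\geq1$ we have a partial isomorphism $q_t$ and distinct
vertices $z_{t,i}$ on the side opposite to $X=X_t$, none of them an end of a link
of $q_t$. Let $\Delta_{t,i}$ be the set of links of $q_t$ whose end on that side is
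adjacent to $z_{t,i}$. For each $i\in I$ in turn, we choose a vertex $u_{t,i}$ on
side $X$, called a \emph{seed}, as follows. Let $W$ be the union of the sets
$yX^{(8)}$, where $y$ belongs to $Y$ or is an earlier seed on side $X$, and let
\[
U_{t,i}=\{e^X:e\in\Delta_{t,i}\}\cup\{u_{t,j}:j<i,\ z_{t,j}\sim z_{t,i}\}.
\]
This subset of $W$ is isomorphic to a subset of $N(z_{t,i})$, so it is small. By
Lemma~\ref{lem-move}, choose $u_{t,i}\notin W$ with $N(u_{t,i})\cap W=U_{t,i}$ that
is moved by every non-identity element of $X^{(8)}$. Let $e_{t,i}$ be the link with
ends $z_{t,i}$ and $u_{t,i}$. Then $q_{t+1}=q_t\cup\{e_{t,i}:i\in I\}$ is a partial
isomorphism. Finally, choose any letters $s_{t,i}\in S\cap X$, and put
$z_{t+1,i}=u_{t,i}s_{t,i}$.

If $t$ is odd and $h\in[q_t]$, then $(s_{1,i}\cdots s_{t-1,i})(h)$ maps $z_{1,i}$
to $z_{t,i}$. The \emph{cell} of a seed $u$ on side $X$ is the set $uX^{(4)}$. The
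choice of the seeds has two immediate consequences.
\begin{enumerate}
\item[(C1)] The cells on side $X$ are disjoint from each other and from
$YX^{(4)}$, and $us\neq us'$ for every seed $u$ and all distinct
$s,s'\in X^{(4)}$. The only vertices in the cell of $u_{t,i}$ that ever become ends
of links are $u_{t,i}$ and $z_{t+1,i}$.
\item[(C2)] Let $y$ be in $Y$ or be a seed on side $X_t$ chosen before $u_{t,i}$,
and let $s,s'\in X_t^{(2)}$. Then $u_{t,i}s\sim ys'$ if and only if
$ys's^{-1}\in U_{t,i}$.
\end{enumerate}
In particular, (C1) shows that the vertices $z_{t+1,i}$ are as required for the
next stage.

\begin{lem}\label{lem-paths}
The construction has the following properties, where $s\in S$.
\begin{enumerate}[\rm(i)]
\item If $e_{t,i}s$ is defined at some stage, then $s=s_{t,i}$ and
$e_{t,i}s=e_{t+1,i}$; or $t>1$, $s=s_{t-1,i}^{-1}$ and $e_{t,i}s=e_{t-1,i}$; or
$t=1$ and $s\in A$.
\item If $e\in q_t$, $s\in X_t$, and $es$ is defined at some stage, then
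$es\in q_t$.
\item Every $q_t$ is admissible.
\item $z_{t+1,i}\sim z_{t+1,j}$ if and only if $z_{t,i}\sim z_{t,j}$ and
$s_{t,i}=s_{t,j}$.
\item $\Delta_{t+1,i}\subseteq\Delta_{t,i}s_{t,i}\cup\{e_{t,i}\}$.
\item There is an even $\ell>0$, depending only on the words $w_e$, such that the
following holds. If $t\geq3$ is odd and $e\in q_t$, then there is a reduced word
$\rho$ over $S$ of length $\ell$, starting in $B$, such that $e\rho$ is undefined
at all stages, however the construction is continued from stage $t$.
\end{enumerate}
\end{lem}

\begin{proof}
Parts (i) and (ii) follow from (C1). By (i), at most one letter of $S\cap B$ is
defined on $e_{t,i}$. So a stable set lies in $q$, which gives (iii).

For $j<i$, the only vertex in the cell of $u_{t,j}$ that can belong to $U_{t,i}$ is
$u_{t,j}$, and it does so exactly when $z_{t,j}\sim z_{t,i}$. Together with (C2),
this gives (iv), and it shows that $u_{t,j}\not\sim z_{t+1,i}$ for all $j\neq i$.
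If $e\in q_t\cap\Delta_{t+1,i}$, then $e^{X_t}s_{t,i}^{-1}\in U_{t,i}$ by (C2).
This vertex is not a seed of stage $t$, so it is the end of a link in
$\Delta_{t,i}$. This proves (v).

For (vi), let $\ell\geq2$ be even and larger than the length of every $w_e$. If
$e=e_{m,i}$ with $m<t$, then only one letter of $S\cap B$ can ever be defined on
$e$, and this letter was chosen before stage $t$. Start $\rho$ with a different
one. If $e\in q$, follow $w_e$ up to the first letter at which the product is
undefined in $q$. By (C1), either the product stays undefined at all stages, or
that letter is in $A$ and the product is some $e_{1,i}$. In the second case,
continue with a letter of $S\cap B$ other than $s_{1,i}$. In every case, complete
the word arbitrarily to length $\ell$.
\end{proof}

\begin{lem}\label{lem-escape}
Let $q$ be admissible and let $x_1,\ldots,x_k$ be distinct vertices. Then there are
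an admissible $q'\supseteq q$, an element $w\in A*B$, and vertices
$z_1,\ldots,z_k\notin\dom(q')$ such that $x_iw(h)=z_i$ for all $i$ and all
$h\in[q']$.
\end{lem}

\begin{proof}
Consider all choices of $q'$, $w$ and $z_1,\ldots,z_k$ that satisfy the conclusion,
except that some $z_i$ may lie in $\dom(q')$. One such choice is $q'=q$ and $w=1$.
Take one for which $I=\{i:z_i\notin\dom(q')\}$ is as large as possible, and suppose
that $|I|<k$. For $j\notin I$, let $d_j\in q'$ be the link with $d_j^A=z_j$.

Run the construction from $q'$ and $(z_i)_{i\in I}$, using a common letter $s_t$
for all $i\in I$ at stage $t$. By Lemma~\ref{lem-paths}(ii) and (vi), we can choose
the letters so that $d_js_1\cdots s_t$ is undefined for some $j\notin I$ and some
$t$. Take the least such $t$. Define vertices on side $X_t$ by $y_i=z_{t+1,i}$ for
$i\in I$, and $y_j=(d_js_1\cdots s_{t-1})^{X_t}s_t$ for $j\notin I$. More than
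$|I|$ of these vertices are not ends of links of $q_{t+1}$.

If $t$ is even, then $(ws_1\cdots s_t)(h)$ maps each $x_i$ to $y_i$ for all
$h\in[q_{t+1}]$, contrary to maximality. If $t$ is odd, it maps $x_i$ to
$y_ih^{-1}$. In this case, add a link $(u_i,y_i)$ for each $y_i\notin\ran(q_{t+1})$
in turn. By Lemma~\ref{lem-move} we may choose $u_i$ moved by $a$ and outside
$V\cup Va\cup Va^{-1}$, where $V$ is the current domain. No $u_ia$ lies in the
final domain. So the extension is admissible, and the word $ws_1\cdots s_ta$
contradicts maximality.
\end{proof}

The next proposition is the main step in the proof of Theorem~\ref{thm-main}(i).

\begin{prop}\label{prop-join}
Let $q$ be admissible, and let $p$ be a partial isomorphism whose domain and range
are disjoint and have no edges between them. Then there are an admissible
$q'\supseteq q$ and $w\in A*B$ such that $w(h)\in[p]$ for all $h\in[q']$.
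\end{prop}

\begin{proof}
By Lemma~\ref{lem-escape}, after extending $q$ and conjugating $p$, we may assume
that $\dom(p)\cup\ran(p)$ misses $\dom(q)$. Write
$p=\{(z_{1,i},z_{1,i'}):1\leq i\leq k\}$, and let
$I=\{1<\cdots<k<1'<\cdots<k'\}$. We call the unprimed indices \emph{left} and the
primed ones \emph{right}, and we use the same terms for their seeds and cells. Put
\[
C_0=\dom(q)\cup\ran(q)\cup\ran(q)b_0^{-1}\cup\dom(p)\cup\ran(p).
\]
For $i=1,\ldots,k$, apply Lemma~\ref{lem-predict} to $b_0$ and $C_{i-1}$ to obtain
$\tau_i$, $C_i$ and $P_i$. The sets $P_i$ are disjoint from each other and from
$C_0$. We run the construction with $Y=C_k$.

\smallskip
\noindent\textbf{Step 1: choosing the letters.}
Let $\ell$ be as in Lemma~\ref{lem-paths}(vi), let $r=\ell+6$, and put
\[
c=b_{-r}\,a\,b_{-r+1}\,a\cdots b_{-2}\,a\,b_{-1}\,a,\qquad
c'=b_r^{-1}a\,b_{r-1}^{-1}a\cdots b_2^{-1}a\,b_1^{-1}a.
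\]
Let $M=|q|+4k$, which is the size of $q_3$. The left and the right indices follow,
respectively, words of the form
\[
\lambda=c\rho_1c\rho_2\cdots c\rho_Mc\qquad\text{and}\qquad
\lambda'=c'\rho_1'c'\rho_2'\cdots c'\rho_M'c',
\]
where all $\rho_j$ and $\rho_j'$ have length $\ell$. Let $T-1$ be the common length
of $\lambda$ and $\lambda'$, so that $T$ is odd. To choose $\rho_j$, list $q_3$ as
$d_1,\ldots,d_M$, and let $t$ be the stage at which $\rho_j$ starts. By
Lemma~\ref{lem-paths}(ii), the product $d_js_{3,1}\cdots s_{t-1,1}$ is undefined or
lies in $q_t$. By Lemma~\ref{lem-paths}(vi), we can choose $\rho_j$ so that
$d_js_{3,1}\cdots s_{t-1,1}\rho_j$ is undefined. Choose $\rho_j'$ in the same way,
using the letters of the right indices.

\smallskip
\noindent\textbf{Step 2: the edges at the ends of the paths.}
We claim that
\begin{equation}\label{eq-local}
\Delta_{t,i}\subseteq\{e_{t-1,i},e_{t-3,i}\}\qquad
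\text{for all }i\in I\text{ and }T-4\leq t\leq T.
\end{equation}
Fix $i$ and write $s_m$ for $s_{m,i}$. We treat a left index; the argument for a
right index is the same with $c'$ in place of $c$. By Lemma~\ref{lem-paths}(v), an
element of $\Delta_{t,i}$ is either $ds_3\cdots s_{t-1}$ with $d\in q_3$, or
$e_{m,i}s_{m+1}\cdots s_{t-1}$ with $3\leq m<t$. Step 1 excludes the first
possibility. In the second, $m=t-1$ gives $e_{t-1,i}$, and $m=t-2$ can only give
$e_{t-3,i}$. Suppose that $m\leq t-3$. By Lemma~\ref{lem-paths}(i), the product can
be defined only if
\begin{equation}\label{eq-palindrome}
s_{m+l}=s_{m-l}^{-1}\qquad\text{for }1\leq l\leq\min\{m-1,\,t-1-m\}.
\end{equation}

If $s_{m-2},\ldots,s_{m+2}$ lie in one copy of $c$, take $l\in\{1,2\}$ with
$s_{m\pm l}\in B$. These two letters are $b_\mu$ and $b_{\mu+l}$ for some $\mu$, so
\eqref{eq-palindrome} contradicts \eqref{eq-b}. Otherwise, one of the positions
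$m-2,\ldots,m+2$ lies in some $\rho_j$. As $c$ has length $2\ell+12$, for
$\ell+2\leq l\leq\ell+5$ the position $m-l$ lies in the copy of $c$ before
$\rho_j$, while $m+l$ lies in the copy after $\rho_j$ and is at most $T-5$. By
\eqref{eq-palindrome}, two subwords of $c$ of length $4$ are mutually inverse.
Comparing their letters from $B$ gives $b_{\mu+1}b_\nu=1=b_\mu b_{\nu+1}$ for some
$\mu$ and $\nu$. By \eqref{eq-b}, $\mu+1\equiv\nu$ and $\mu\equiv\nu+1\pmod3$,
which is impossible. This proves \eqref{eq-local}.

By Lemma~\ref{lem-paths}(iv), we have $z_{t,i}\not\sim z_{t,j}$ whenever $i$ is
left and $j$ is right. Hence \eqref{eq-local} shows that, for $t\in\{T-4,T-2\}$,
\begin{equation}\label{eq-teams}
U_{t,i}\text{ lies in left cells if $i$ is left, and in right cells if $i$ is right.}
\end{equation}

\smallskip
\noindent\textbf{Step 3: inserting the predicted edges.}
We make one change to the construction. At stage $T-2$, for every left index $i$
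with $\tau_i=1$, we add the vertex
\[
y_i=u_{T-2,i}\,b_{-1}b_1
\]
to $U_{T-2,i'}$ before choosing $u_{T-2,i'}$. The vertices $y_i$ are then the only
exceptions to \eqref{eq-teams}.

We must check that the enlarged set is small. Its other elements are of the form
$u_{T-4,i'}s$ or $u_{T-6,i'}s$, where $s$ is a letter, or are seeds $u_{T-2,j'}$
with $j<i$. By (C2), none of them is adjacent to $y_i$, because $U_{T-2,i}$ meets
no right cell, and $U_{T-2,j'}$ does not meet the cell of $u_{T-2,i}$. So the
enlarged set is small.

By \eqref{eq-b}, $y_i\neq u_{T-2,i}$. So $y_i$ is not an end of a link of
$q_{T-1}$, and $q_{T-1}$ is still a partial isomorphism. Properties (C1) and (C2)
are unaffected, and hence so are parts (i), (ii), (iii) and (vi) of
Lemma~\ref{lem-paths}. The letters at stage $T-2$ are $b_{-1}$ on the left and
$b_1^{-1}$ on the right. By (C2), the edge $u_{T-2,i'}\sim y_i$ gives the edge
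$z_{T-1,i'}\sim z_{T-1,i}$. It gives no edge between one of these two vertices and
an end of a link of $q_{T-1}$, since $y_i\neq z_{T-1,i}$ and
$y_ib_1^{-1}=z_{T-1,i}$ is not such an end. Thus Lemma~\ref{lem-paths}(v) still
holds, and so does \eqref{eq-local}.

Stage $T-1$ is unchanged, and uses the letter $a$ for all indices. Therefore, for
left indices $i$ and $j$,
\begin{equation}\label{eq-tips}
\begin{aligned}
z_{T,i}\sim z_{T,j}&\iff z_{1,i}\sim z_{1,j}\iff z_{T,i'}\sim z_{T,j'},\\
z_{T,i}\sim z_{T,j'}&\iff i=j\text{ and }\tau_i=1.
\end{aligned}
\end{equation}

\smallskip
\noindent\textbf{Step 4: joining the paths.}
For $i\in I$, let $V_i=\{e^B:e\in\Delta_{T,i}\}$. From now on $i$ and $j$ are left
indices. By \eqref{eq-local},
\[
V_i\subseteq\{u_{T-2,i}b_{-1},\ u_{T-4,i}b_{-2}\},\qquad
V_{i'}\subseteq\{u_{T-2,i'}b_1^{-1},\ u_{T-4,i'}b_2^{-1}\}.
\]
By (C1), \eqref{eq-b} and the choice of $C_0$,
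\begin{equation}\label{eq-miss}
V_ib_0,\quad V_{i'}b_0^{-1},\quad P_i\quad\text{and}\quad P_ib_0
\quad\text{are disjoint from }\ran(q_T).
\end{equation}
There are no edges between the three small sets $V_i$, $V_{i'}b_0^{-1}$ and $P_i$.
Indeed, by (C2) and \eqref{eq-teams}, the first two have no neighbours in $Y$. An
edge between the first two would have to come from $y_i$, and would require
$u_{T-2,i}b_{-1}b_0b_1=y_i$, contrary to (C1).

We choose vertices $v_1,\ldots,v_k$ on side $B$ in turn. Let $W_i$ be the union of
the sets $yB^{(8)}$, where $y$ is in $Y$, is a seed on side $B$, or is one of
$v_1,\ldots,v_{i-1}$. Let
\[
Q_i=V_i\cup V_{i'}b_0^{-1}\cup P_i\cup\{v_j:j<i,\ z_{1,j}\sim z_{1,i}\}.
\]
We will have $N(v_j)\cap W_j=Q_j$ for $j<i$. The first three parts of $Q_i$ lie in
$W_j\setminus Q_j$, so they have no edges to the fourth part, which is isomorphic
to a subset of $N(z_{1,i})$. Hence $Q_i$ is small, and $Q_i\cap C_i=P_i$. By the
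choice of $\tau_i$, $C_i$ and $P_i$, there is $v_i\notin W_i$ such that
$N(v_i)\cap W_i=Q_i$, $v_ib_0\neq v_i$, and $v_i\sim v_ib_0$ if and only if
$\tau_i=1$.

The $2k$ vertices $v_i$ and $v_ib_0$ are distinct, and lie outside $\ran(q_T)$ and
outside all cells. By \eqref{eq-miss},
\[
N(v_i)\cap\ran(q_T)=V_i\qquad\text{and}\qquad N(v_ib_0)\cap\ran(q_T)=V_{i'}.
\]
For $j<i$, we have $v_i\sim v_j$ if and only if $z_{1,i}\sim z_{1,j}$. Also
$v_jb_0^{\pm1}\in W_i\setminus Q_i$, so $v_i\not\sim v_jb_0$ and
$v_ib_0\not\sim v_j$. Comparing this with \eqref{eq-tips}, we see that
\[
q'=q_T\cup\{(z_{T,i},v_i),\ (z_{T,i'},v_ib_0):1\leq i\leq k\}
\]
is a partial isomorphism. At most one letter of $S\cap B$ is defined on each link
of $q_T\setminus q$, and $a^{-1}$ maps the links of $q'\setminus q_T$ into
$q_T\setminus q$. So every stable subset of $q'$ lies in $q$, and $q'$ is
admissible.

If $h\in[q']$, then $\lambda(h)$ maps $z_{1,i}$ to $z_{T,i}$, the element
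$hb_0h^{-1}$ maps $z_{T,i}$ to $z_{T,i'}$, and $\lambda'(h)$ maps $z_{1,i'}$ to
$z_{T,i'}$. Hence $w=\lambda b_0(\lambda')^{-1}$ is as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}(i)]
By Lemma~\ref{lem-admissible}, $\X$ is a non-empty Polish space. For $p$ as in
Proposition~\ref{prop-join}, the set
$\{h\in\X:\gen{A,hBh^{-1}}\cap[p]\neq\varnothing\}$ is open, and it is dense by that
proposition. As observed in \cite{jm}, every partial isomorphism is a product of
two such maps $p$: factor it through a copy of its domain that is disjoint from,
and has no edges to, its domain and range. So $\gen{A,hBh^{-1}}$ is dense for a
comeagre set of $h\in\X$.

It remains to show that the open set $\{h\in\X:w(h)\neq1\}$ is dense for each
$w\in A*B$ other than $1$. This is clear if $w$ is conjugate to a letter. Otherwise
we may assume that $w=s_1\cdots s_{2m}$ is reduced, with $s_1\in B$. Given an
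admissible $q$, run the construction with a single index and these letters, having
included them in $S$. For $h\in[q_{2m+1}]$, the element $w(h)$ maps
$z_{1,1}\in\dom(q_{2m+1})$ to $z_{2m+1,1}\notin\dom(q_{2m+1})$.
\end{proof}

\begin{cor}\label{cor-flexible}
Every non-identity automorphism of $R$ or $H(n)$ is flexible.
\end{cor}

\begin{proof}
A tame $g\in\E_f$ has infinite order, and $1\in\X(\gen f,\gen g)$. By
Theorem~\ref{thm-main}(i), every neighbourhood of $1$ contains some $h$ with
$hgh^{-1}\in D_f$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor-main}]
Every countable group embeds in $G$, by a standard construction. Let the group act
regularly on a graph without edges, and repeatedly add, for each small set $U$, a
new vertex with neighbourhood $U$. The union is isomorphic to $\Gamma$, and the
action extends to it. Part (ii) and the sufficiency in part (i) now follow from
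Theorem~\ref{thm-main}(i). In the cases excluded in part (i), the group
$\gen{f,hgh^{-1}}$ is cyclic or dihedral, so its closure is metabelian and cannot
be $G$. Part (iii) follows from Corollary~\ref{cor-flexible} and
Lemma~\ref{lem-flexible}.
\end{proof}

\section{Infinitely many complete graphs: $\omega K_n$}\label{sec-omega}

In this section $\Gamma=\omega K_n$, where $1\leq n\leq\omega$.

\begin{lem}\label{lem-omega}
If $\overline f$ has infinite support, then $f$ is flexible.
\end{lem}

\begin{proof}
Let $\P$ consist of the partial isomorphisms whose domain and range are separated.
Every partial isomorphism is a product of two members of $\P$, so it suffices to
check the hypothesis of Lemma~\ref{lem-disconnected}. Let $p\in\P$ and let $F'$ be
finite. For each component meeting $\dom(p)$, choose a component $L$, in such a way
that all the components $L$ and $Lf$ are distinct and miss $F'$. Let $\phi$ map
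$\dom(p)$ injectively into the chosen components accordingly, put
$(xp)\phi=x\phi f$ for $x\in\dom(p)$, and extend $\phi$ to an automorphism.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}(ii)]
Since $n$ is finite, the elements of $\I_\Sigma$ have no finite orbits on $\Omega$.
So the condition is sufficient by Lemmas~\ref{lem-omega} and~\ref{lem-flexible}.

Suppose that $\overline f$ has finite support, and let $g_0\in\I_\Sigma$. Let $E$ be
a finite union of components that contains $\Sigma$ and every component moved by
$f$. On the disjoint union $\Gamma\times\{0,1\}$ of two copies of $\Gamma$, define
$(x,0)g=(x,1)$ and $(x,1)g=(xg_0,0)$. Identify this graph with $\Gamma$ by an
isomorphism sending $(x,0)$ to $x$ for all $x\in E$. Then $g\in\I_\Sigma$ and
$E\subseteq\Sigma\gen{g^2}$.

This inclusion holds for all $g_1$ in a neighbourhood of $g$ in $\I_\Sigma$. For
such $g_1$, the set $\Sigma\gen{g_1^2}=E\gen{g_1^2}$ is a union of components
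containing $E$. It is therefore preserved by $f$, while $g_1$ interchanges it with
its complement. The stabiliser of this partition is a proper closed subgroup of
$G$. Thus $D_f$ misses a non-empty open subset of the Baire space $\I_\Sigma$.
\end{proof}

\section{Finitely many complete graphs: $nK_\omega$}\label{sec-finite}

In this section $\Gamma=nK_\omega$, where $2\leq n<\omega$.

\begin{lem}\label{lem-finite}
If $f$ has infinite support, then $f$ is flexible.
\end{lem}

\begin{proof}
Let $J$ be the set of $j$ such that $f$ moves infinitely many vertices of $L_j$,
and let $L_J=\bigcup_{j\in J}L_j$. Then $J$ is non-empty and contains the support
of $\overline f$. Let $\P$ consist of the partial isomorphisms $p$ such that:
\begin{itemize}
\item $p$ maps $\dom(p)\cap L_j$ into $L_{j\overline f}$ for all $j$;
\item $p$ fixes $\dom(p)\setminus L_J$ pointwise;
\item $\dom(p)\cap\ran(p)\cap L_J=\varnothing$.
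\end{itemize}
This set is closed under conjugation by $G_0$. Let $p\in\P$ and let $F'$ be finite.
For $x\in\dom(p)$, choose $x\phi$ in the same component as $x$, moved by $f$ if
$x\in L_J$ and fixed by $f$ otherwise. We can do so with the sets
$\{x\phi,x\phi f\}$ disjoint from each other and from $F'$. Put $(xp)\phi=x\phi f$,
and extend $\phi$ to an element of $G_0$. Thus Lemma~\ref{lem-disconnected}
applies.

Given a tame $g\in\E_f$ and a finite set $F$, take $h$ from that lemma, and let $H$
be the closure of $\gen{f,hgh^{-1}}$. Let $j\in J$, and regard $\sym(L_j)$ as a
subgroup of $G$. Every finite restriction of an element of $\sym(L_j)$ can be
written as $p_1p_2^{-1}$ with $p_1,p_2\in\P$, by factoring its part in $L_J$ through
new vertices. So $\sym(L_j)\leq H$. Since $H$ induces $S_n$ on the components, it
follows that $G_0\leq H$, and then that $H=G$.
\end{proof}

\begin{lem}\label{lem-obstruction}
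There is an obstruction for $(f,\Sigma)$ if and only if
$\A_{f,\Sigma}\not\subseteq\E_f$.
\end{lem}

\begin{proof}
Let $g\in\A_{f,\Sigma}$, let $\Lambda$ be a finite orbit of $\gen{f,g}$, and let
$\sigma=\overline g$. As $\gen{f,g}$ is transitive on the components, $\Lambda$ is
balanced. Let $c$ be an orbit of $\sigma$. Every orbit of $g$ in $L_c$ meets each
component of $L_c$. So $g$ has between $1$ and $|\Lambda|/n$ orbits in
$\Lambda\cap L_c$, and it has at least one in $L_c\setminus\Lambda$. Hence
$(\Lambda,\sigma)$ is an obstruction.

Conversely, let $(\Lambda,\sigma)$ be an obstruction and let $c$ be an orbit of
$\sigma$. Since $1\leq|\Sigma\cap\Lambda\cap L_c|\leq|\Lambda|/n$, we can partition
$\Lambda\cap L_c$ into sets that each contain exactly one vertex of $\Sigma$ and
equally many vertices from each component of $L_c$. Likewise, we can partition
$L_c\setminus\Lambda$ into sets that each contain exactly one vertex of $\Sigma$
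and infinitely many vertices from each component of $L_c$. Let $g$ act on each of
these sets as a single cycle that moves through the components according to
$\sigma$. Then $g\in\A_{f,\Sigma}$, and $\gen{f,g}$ preserves $\Lambda$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}(iii)]
The elements of $\A_{f,\Sigma}$ are tame, so the condition is sufficient by
Lemmas~\ref{lem-finite}, \ref{lem-obstruction} and~\ref{lem-flexible}. If there is
an obstruction, then $\A_{f,\Sigma}\setminus\E_f$ is a non-empty open subset of
$\A_{f,\Sigma}$ that misses $D_f$.

Finally, suppose that $f$ has finite support. Then $\overline f=1$. As
$\A_{f,\Sigma}\neq\varnothing$, it follows that $n=2$ and $\Sigma\neq\varnothing$.
Choose $g\in\A_{f,\Sigma}$ with $|\Sigma|-1$ orbits of length $6$ and one infinite
orbit, such that $\supp(f)\subseteq\Sigma\gen{g^3}$. This is possible because the
orbits of $g$ alternate between $L_1$ and $L_2$, and there are multiples of $3$ of
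both parities. Every $g_1\in\A_{f,\Sigma}$ close enough to $g$ has the same
properties. With $V=\Sigma\gen{g_1^3}$, the group $\gen{f,g_1}$ then preserves the
partition $\{V,Vg_1,Vg_1^2\}$. Each class contains infinitely many vertices of
$L_1$, so $G$ does not preserve this partition. Again $D_f$ misses a non-empty open
subset of $\A_{f,\Sigma}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-closure}]
By Corollary~\ref{cor-flexible} and Lemmas~\ref{lem-omega} and~\ref{lem-finite},
$f$ is flexible. Now apply Lemma~\ref{lem-flexible}.
\end{proof}

\section{Other ultrahomogeneous structures}\label{sec-other}

An ultrahomogeneous relational structure has \emph{free amalgamation} if any two of
its finite substructures can be amalgamated over a common substructure, within its
age, without identifying further points or adding further relations.

\begin{thm}
Let $\Gamma$ be a countably infinite ultrahomogeneous structure with free
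amalgamation in a finite language of binary relations. If $\aut(\Gamma)$ is
transitive and is not the full symmetric group, then the conclusion of
Theorem~\ref{thm-main}(i) holds for $\Gamma$.
\end{thm}

\begin{proof}
Write $x\sim y$ if $x\neq y$ and some relation holds of $(x,y)$ or $(y,x)$. The
\emph{label} of a pair of distinct vertices is its isomorphism type as an ordered
pair. There are finitely many labels, and every vertex has a neighbour. Regard each
prescribed set of neighbours $U$ as carrying an edge label on each of its elements,
and call $U$ small if some vertex is joined to $U$ with these labels. Free
amalgamation over $U$ gives, for every finite $W\supseteq U$, such a vertex outside
$W$ with no other neighbours in $W$. Free amalgamation over one vertex shows that a
disjoint union of small sets with no edges between them is small. By transitivity,
a singleton with any edge label is small.

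These are the only properties of small sets used in Section~\ref{sec-free}, and
automorphisms preserve labels. So that section applies with labels attached to all
edges, subject to two changes. First, in Lemma~\ref{lem-predict}, $\tau$ is the
label of $(v,v\theta)$, possibly that of a non-edge. Start with
$(C,P)=(Y,\varnothing)$ and try the labels in turn. Whenever a label fails, enlarge
$(C,P)$ to a pair $(W,U)$ witnessing the failure, so that this label can no longer
occur. By Lemma~\ref{lem-move}, not every label can fail. Second, in Step 3 of
Proposition~\ref{prop-join}, we add $y_i$ when $\tau_i$ is the label of an edge,
and we label it so that $(z_{T-1,i},z_{T-1,i'})$ has label $\tau_i$.
\end{proof}

The restriction to binary relations cannot be removed. The \emph{random $3$-uniform
hypergraph} is the countable $3$-uniform hypergraph in which, for every graph on a
finite set of its vertices, there is a further vertex $z$ such that $\{x,y,z\}$ is
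a hyperedge exactly when $\{x,y\}$ is an edge of that graph. It has free
amalgamation, and its automorphism group is $2$-transitive.

\begin{prop}
The random $3$-uniform hypergraph has automorphisms $f$ and $g$ of order $3$ such
that $\gen{f,hgh^{-1}}$ is not dense for any automorphism $h$.
\end{prop}

\begin{proof}
We build two hypergraphs on $\N\times\Z_3$, both invariant under adding $1$ to the
second coordinate. Call the first coordinate of a vertex its \emph{level}. A triple
with exactly two vertices on its highest level is a hyperedge in the first
hypergraph, and is not a hyperedge in the second. Assign to every graph on a finite
set of vertices its own level $m$, higher than all its vertices, and choose the
triples containing $(m,0)$ and two lower vertices so that $(m,0)$ realises that
graph. Close under translation, and add no other hyperedges. Both hypergraphs are
the random one. Let $f$ and $g$ be the two translations, and identify the
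hypergraphs by an arbitrary isomorphism. We must show that $\gen{f,g}$ is not
dense.

Let $\mathcal T$ be the bipartite multigraph whose nodes are the orbits of $f$ and
the orbits of $g$, with one edge for each vertex, joining its two orbits. Suppose
that $O_1,\ldots,O_{2m}$ is a cycle in $\mathcal T$ with $m\geq2$, and let
$x_i\in O_i\cap O_{i+1}$, with indices modulo $2m$. Call $i$ \emph{rising} if
$O_{i+1}$ has a higher level than $O_{i-1}$. Some indices are rising and some are
not, so there is a rising $i$ such that $i+1$ is not rising. Then
$\{x_{i-1},x_i,x_{i+1}\}$ has exactly two vertices on its highest level in both
hypergraphs, which is impossible. For the same reason, if two vertices lie in the
same orbit of $f$ and in the same orbit of $g$, then no vertex is lower than them
in both hypergraphs. So $\mathcal T$ has only finitely many multiple edges.

Suppose that $\gen{f,g}$ is dense. Then $\Z_3*\Z_3$ acts $2$-transitively, so a
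vertex stabiliser is a maximal subgroup of infinite index. Both factors act freely,
so this stabiliser is isomorphic to the fundamental group of $\mathcal T$, which is
finitely generated by the previous paragraph. But by M.~Hall's theorem \cite{hall},
which passes to finite extensions of free groups, every finitely generated subgroup
of $\Z_3*\Z_3$ is an intersection of subgroups of finite index. Such a subgroup
cannot be maximal and of infinite index.
\end{proof}

\begin{thebibliography}{99}

\bibitem{darji2008}
U.~B. Darji and J.~D. Mitchell.
Highly transitive subgroups of the symmetric group on the natural numbers.
\emph{Colloq. Math.}, 112:163--173, 2008.

\bibitem{darji2011}
U.~B. Darji and J.~D. Mitchell.
Approximation of automorphisms of the rationals and the random graph.
\emph{J. Group Theory}, 14:361--388, 2011.

\bibitem{dixon}
J.~D. Dixon.
Most finitely generated permutation groups are free.
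\emph{Bull. London Math. Soc.}, 22:222--226, 1990.

\bibitem{flmm}
P.~Fima, F.~Le~Ma\^itre, J.~Melleray, and S.~Moon.
Homogeneous actions on Urysohn spaces. arXiv:1805.02477.

\bibitem{flms}
P.~Fima, F.~Le~Ma\^itre, S.~Moon, and Y.~Stalder.
A characterization of high transitivity for groups acting on trees.
\emph{Discrete Anal.}, 2022.

\bibitem{fms}
P.~Fima, S.~Moon, and Y.~Stalder.
Homogeneous actions on the random graph. arXiv:1603.03671.

\bibitem{gunhouse}
S.~V. Gunhouse.
Highly transitive representations of free products on the natural numbers.
\emph{Arch. Math.}, 58:435--443, 1992.

\bibitem{hall}
M.~Hall, Jr.
Coset representations in free groups.
\emph{Trans. Amer. Math. Soc.}, 67:421--432, 1949.

\bibitem{henson}
C.~W. Henson.
A family of countable homogeneous graphs.
\emph{Pacific J. Math.}, 38:69--83, 1971.

\bibitem{hickin}
K.~K. Hickin.
Highly transitive Jordan representations of free products.
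\emph{J. London Math. Soc.}, 46:81--91, 1992.

\bibitem{jm}
J.~Jonu\v sas and J.~D. Mitchell.
Topological 2-generation of automorphism groups of countable ultrahomogeneous
graphs. \emph{Forum Math.}, 29, 2017.

\bibitem{kaplan}
I.~Kaplan and P.~Simon.
Automorphism groups of finite topological rank. arXiv:1709.01918.

\bibitem{kwiatkowska}
A.~Kwiatkowska and M.~Malicki.
Topologically 2-generated groups. arXiv:1808.08873.

\bibitem{lachlan}
A.~H. Lachlan and R.~E. Woodrow.
Countable ultrahomogeneous undirected graphs.
\emph{Trans. Amer. Math. Soc.}, 262:51--94, 1980.

\bibitem{macpherson}
H.~D. Macpherson.
Groups of automorphisms of $\aleph_0$-categorical structures.
\emph{Quart. J. Math. Oxford}, 37:449--465, 1986.

\bibitem{mt}
H.~D. Macpherson and K.~Tent.
Simplicity of some automorphism groups.
\emph{J. Algebra}, 342:40--52, 2011.

\bibitem{neumann}
P.~M. Neumann.
The structure of finitary permutation groups.
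\emph{Arch. Math.}, 27:3--17, 1976.

\end{thebibliography}
\end{document}
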